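\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Sharp approximation of the integrated density of states]{Sharp $L^p$-approximation of the integrated density of states and failure of uniform approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider electromagnetic Schr\"odinger operators on $\RR^d$ generated by a colouring of $\ZZ^d$. Their normalised eigenvalue counting functions are known to converge to the integrated density of states locally in $L^p$ for $p<\infty$. We show that the error caused by decoupling into cubes of side $M$ is of order $p^{1-1/d}/M$, and that this is optimal for every $d\ge2$. Uniform convergence holds precisely when all jumps of the integrated density of states come from compactly supported eigenfunctions. For every $d\ge5$ we construct a periodic operator in the class for which it fails.
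\end{abstract}

\maketitle

\section{Introduction}

The integrated density of states (IDS) of a Schr\"odinger operator measures the number of states per unit volume below a given energy. It is obtained by counting eigenvalues of restrictions to large bounded sets. One would like to know the strongest norm in which this procedure converges, and the size of the error.

The known answers depend on the underlying space:
\begin{itemize}
\item On combinatorial graphs, and on metric graphs with equal edge lengths, decoupling is a perturbation of finite rank. The convergence is then uniform in the energy, and jumps of the IDS correspond to compactly supported eigenfunctions \cite{GLV07,LMV,LV}. Extensions to amenable groups and concentration estimates are given in \cite{PS,KSSV}.
\item On $\RR^d$, Gruber, Lenz and Veseli\'c \cite{GLV} treated electromagnetic potentials assembled from finitely many prototypes. Using spectral shift bounds in the style of \cite{HKNSV}, they proved convergence in $L^p(I)$, for bounded $I$ and $p<\infty$, with an error estimate. For the norm of the error caused by decoupling into cubes of side $M$, their proof gives a bound of order $e^{T/p}p^d/M$, where $T=\sup I$.
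\item If the IDS is continuous, the convergence is automatically locally uniform. Bourgain and Klein \cite{BK} proved continuity for bounded potentials without magnetic field in dimension $d\le3$.
\end{itemize}
The Landau Hamiltonian has a discontinuous IDS, but its vector potential grows at infinity, so it does not belong to the class of \cite{GLV}.

Under the hypotheses of \cite{GLV} we replace $p^d$ by $p^{1-1/d}$, and the exponential dependence on the energy by a power. We show that $p^{1-1/d}$ is optimal in every dimension $d\ge2$. We then turn to $p=\infty$. We characterise uniform convergence and prove that it can fail in every dimension $d\ge5$, even for periodic coefficients and a bounded electric potential. Whether it can fail for $d=2,3,4$ is not decided here.

The upper bound rests on a Gram determinant argument, adapted from the dimension estimates for harmonic functions of Colding--Minicozzi \cite{CM} and Li \cite{Li}. The counterexample passes a solution through modes of increasing frequency, an idea of Pli\'s \cite{Plis} and Meshkov \cite{Meshkov}. Compactly supported solutions of elliptic equations are known for singular lower order terms \cite{KN,KT} and for rough metrics \cite{Filonov}; the latter yield periodic operators with an eigenvalue. We need something different: the Euclidean metric, a real vector potential, an electric potential bounded below, and an eigenvalue with \emph{no} compactly supported eigenfunction. Some roughness is unavoidable, since smooth periodic potentials give absolutely continuous spectrum \cite{Sobolev}.

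Section~\ref{s:results} contains the model and the main statements. The spectral shift estimate is proved in Section~\ref{s:ssf} and applied to counting functions in Section~\ref{s:add}. Sections~\ref{s:opt} and~\ref{s:counter} contain the two constructions. The last section treats random colourings.

\section{Model and results}\label{s:results}

Let $d\ge2$ and put
\[
\gamma=1-\frac1d .
\]
(For $d=1$ decoupling has finite rank and the uniform theory applies.) The letters $C,c$ denote positive constants which depend only on $d$ and may change from line to line.

\begin{ass}\label{a:reg}
The potentials $A\in L^2_{\rm loc}(\RR^d,\RR^d)$ and $V=V_+-V_-$ are real, $V_+\in L^1_{\rm loc}$, and $V_-$ is in the Kato class. We fix $E_0\ge0$ with
\begin{equation}\label{e:E0}
\|e^{t(\Delta+2V_-)}\|_{L^\infty\to L^\infty}\le 2e^{2tE_0}\qquad(t>0).
\end{equation}
\end{ass}

Such an $E_0$ exists by Khasminskii's lemma \cite{Simon82}. If $V_-$ is bounded, $E_0=\|V_-\|_\infty$ will do. For open $\Omega\subset\RR^d$ let $H^\Omega$ be the Dirichlet realisation of $(-i\nabla-A)^2+V$. Its form $q$ has core $C_c^\infty(\Omega)$ and domain $\cQ(\Omega)$. We write $H=H^{\RR^d}$. For bounded $\Omega$, $N(\lambda,\Omega)$ is the number of eigenvalues of $H^\Omega$ in $(-\infty,\lambda]$.

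Let $\cA$ be a finite set of pairs $(a,v)$ which satisfy Assumption~\ref{a:reg} and are supported in $W_0=[0,1]^d$. A \emph{colouring} $\cC\colon\ZZ^d\to\cA$, $k\mapsto(a_k,v_k)$, defines
\[
A=\sum_k a_k(\cdot-k),\qquad V=\sum_k v_k(\cdot-k).
\]
A single $E_0$ serves for all colourings. For finite $U\subset\ZZ^d$ let $\Omega(U)$ be the interior of $U+W_0$, and put $N(\lambda,U)=N(\lambda,\Omega(U))$. The set $\partial^MU$ consists of the lattice points whose $\ell^\infty$-distance from both $U$ and $\ZZ^d\setminus U$ is at most $M$. A sequence $(U_j)$ is a \emph{van Hove sequence} if $\sharp\partial^MU_j/\sharp U_j\to0$ for all $M$.

Let $C_M=\{0,\dots,M-1\}^d$, and let $\cP(C_M)$ be the set of \emph{patterns} $P\colon C_M\to\cA$. We write $\sharp_P(\cC|_U)$ for the number of translates of $C_M$ inside $U$ on which $\cC$ shows the pattern $P$. The \emph{frequency} of $P$ along $(U_j)$ is $\nu_P=\lim_j\sharp_P(\cC|_{U_j})/\sharp U_j$, if the limit exists. Let $N(\lambda,P)$ be the counting function on $(0,M)^d$ for the potentials prescribed by $P$. We set
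\begin{align*}
N_M(\lambda)&=M^{-d}\sum_{P\in\cP(C_M)}\nu_P\,N(\lambda,P),\\
\theta_M(U)&=\frac{\sharp\partial^MU}{\sharp U}+\sum_{P\in\cP(C_M)}\Big|\frac{\sharp_P(\cC|_U)}{\sharp U}-\nu_P\Big| .
\end{align*}
Periodic potentials correspond to a single colour, and then $N_M=M^{-d}N(\cdot,C_M)$.

\begin{thm}\label{t:main}
Let $\cC$ be a colouring and $(U_j)$ a van Hove sequence along which all frequencies exist. There is a nondecreasing right continuous function $N$, determined by $\cA$ and the frequencies, with the following properties. Let $T>-E_0$, $p\in[1,\infty)$ and $j,M\in\NN$, and put
\[
\tau=T+E_0,\qquad
\cE=C\Big(\tau^{\frac{d-1}2}\,\frac{p^{\gamma}}M+\tau^{\frac d2}\,\theta_M(U_j)\Big).
\]
Then
\begin{equation}\label{e:Lp}
\Big\|N-\frac{N(\cdot,U_j)}{\sharp U_j}\Big\|_{L^p(-\infty,T)}\le\tau^{1/p}\cE ,
\end{equation}
and for every $\lambda\le T$
\begin{equation}\label{e:pointwise}
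N(\lambda-\tau e^{-p})-\cE\le\frac{N(\lambda,U_j)}{\sharp U_j}\le N(\lambda+\tau e^{-p})+\cE .
\end{equation}
Moreover, $N_M\le N$ and
\begin{equation}\label{e:NM}
\|N-N_M\|_{L^p(-\infty,T)}\le C\tau^{\frac1p+\frac{d-1}2}\,\frac{p^\gamma}M .
\end{equation}
\end{thm}

The function $N$ is the IDS. The joint dependence on $p$ and $M$ cannot be improved, even without a magnetic field.

\begin{thm}\label{t:opt}
There is $E_0$, depending only on $d$, such that for all $p\in[1,\infty)$ and $M\in\NN$ some bounded $\ZZ^d$-periodic potential $V\ge-E_0$, with $A=0$, satisfies
\[
\|N-N_M\|_{L^p(-\infty,0)}\ge c\min\{1,p^\gamma/M\}.
\]
\end{thm}

\begin{rem}
\begin{itemize}
\item Since $0\le N_M\le N\le C\tau^{d/2}$ below $T$, the two theorems determine the worst case of \eqref{e:NM} in this class up to constants, for all $p$ and $M$. In particular, for $d\ge2$ there is no rate in the supremum norm which is uniform over the class.
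\item The factor $p^\gamma$ cannot be replaced by $o(p^\gamma)$ in \eqref{e:Lp} either. For one colour, $\theta_M(C_L)\le CM/L$ if $M\le L$. Apply Theorem~\ref{t:opt} to $C_L$ with $L=\lfloor p^\gamma\rfloor$, and let $M$ in \eqref{e:Lp} be a small multiple of $L$.
\item Inequality \eqref{e:pointwise} converts a modulus of continuity of $N$ into a uniform rate. For $A=0$ and bounded $V$, \cite[Theorem 1.1]{BK} gives the local modulus $|\log\varepsilon|^{-1/4}$ if $d=2$ and $|\log\varepsilon|^{-1/8}$ if $d=3$. Optimising $p$, we find that the uniform error below $T$ is $O(M^{-1/3}+\theta_M(U_j))$ and $O(M^{-3/19}+\theta_M(U_j))$, respectively.
\end{itemize}
\end{rem}

We turn to $p=\infty$. Let $\kappa(\lambda,U)$ be the dimension of the space of functions in $\ker(H-\lambda)$ with compact support in $\Omega(U)$. In the setting of Theorem~\ref{t:main}, call a van Hove sequence \emph{admissible} if the frequencies along it exist and equal the given $\nu_P$.

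\begin{thm}\label{t:crit}
For an open interval $I$ the following are equivalent.
\begin{enumerate}
\item[(i)] For every admissible $(U_j)$, $N(\cdot,U_j)/\sharp U_j\to N$ locally uniformly on $I$.
\item[(ii)] For every admissible $(U_j)$ and every $\lambda\in I$, $\kappa(\lambda,U_j)/\sharp U_j\to N(\lambda)-N(\lambda-)$.
\end{enumerate}
\end{thm}

Unlike in the discrete setting, these statements can be false.

\begin{thm}\label{t:counter}
Let $d\ge5$. There are real $\ZZ^d$-periodic potentials $V\in L^\infty$ and $A$, with $A\in L^s_{\rm loc}$ for all $1\le s<d-2$, such that $0$ is an eigenvalue of $H$ without compactly supported eigenfunctions, and
\[
\liminf_{L\to\infty}\big\|N-L^{-d}N(\cdot,C_L)\big\|_{L^\infty(0,\varepsilon)}\ge1\qquad\text{for every }\varepsilon>0 .
\]
\end{thm}

As $2<d-2$, this operator comes from a colouring with one colour. Thus the main theorem of \cite{GLV} does not extend to $p=\infty$.

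\section{Bounds on the spectral shift function}\label{s:ssf}

We begin with a local version of the Weyl bound in \cite{HKNSV}.

\begin{lem}\label{l:weyl}
For bounded open $\Omega$, measurable $B\subset\Omega$ and $\lambda\in\RR$,
\[
\Tr\big[\chi_B\,\chi_{(-\infty,\lambda]}(H^\Omega)\big]\le C(\lambda+E_0)_+^{d/2}|B| .
\]
\end{lem}

\begin{proof}
The diamagnetic inequality \cite{Simon79,HS} gives $|e^{-tH^\Omega}f|\le e^{t(\Delta+V_-)}|f|$. By Cauchy--Schwarz in the Feynman--Kac formula and \eqref{e:E0},
\[
|e^{-tH^\Omega}f|^2\le \big(e^{t(\Delta+2V_-)}1\big)\big(e^{t\Delta}|f|^2\big)\le2e^{2tE_0}(4\pi t)^{-d/2}\|f\|^2 .
\]
Hence the trace is at most
\[
e^{2t\lambda}\|\chi_Be^{-tH^\Omega}\|_{\rm HS}^2\le 2e^{2t(\lambda+E_0)}(4\pi t)^{-d/2}|B| .
\]
Now optimise $t$.
\end{proof}

For the rest of this section, $\Omega$ is bounded and open, $\Gamma\subset\RR^d$ is closed and nonempty, and
\[
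\rho(x)=\dist(x,\Gamma),\qquad \Omega_r=\{x\in\Omega\mid\rho(x)<r\}.
\]
The spectral shift function for a Dirichlet condition on $\Gamma$ is
\[
\xi(\lambda)=N(\lambda,\Omega)-N(\lambda,\Omega\setminus\Gamma)\ge0 .
\]

\begin{thm}\label{t:ssf}
Let $\tau=T+E_0>0$, $t\ge1$ and $R=5\tau^{-1/2}t^\gamma$. Suppose that $\sigma>0$ satisfies
\begin{equation}\label{e:layer}
|\Omega_r\setminus\Omega_s|\le\sigma(r-s)\qquad(0\le s<r\le R),
\end{equation}
and put $n_*=\sigma\tau^{(d-1)/2}t^\gamma$. Then

(a) $N(\lambda,\Omega)\le N(\lambda+\tau e^{-t},\Omega\setminus\Gamma)+Cn_*$ for all $\lambda\le T$;

(b) $|\{\lambda\le T\mid\xi(\lambda)>Cn_*\}|\le\tau e^{-t}$.
\end{thm}

For the proof fix $\lambda\le T$. Write $h=q-\lambda$, $h[u]=h(u,u)$ and $\|u\|_B=\|u\|_{L^2(B)}$. Set $\ell=\tau^{-1/2}$ and $\delta=\ell t^{-1/d}$, so that
\begin{equation}\label{e:balance}
\sigma\tau^{d/2}R=5n_*,\qquad\sigma\delta^{1-d}=n_* .
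\end{equation}
Call $u\in\cQ(\Omega)$ a \emph{local solution} if $h(u,g)=0$ for all $g\in\cQ(\Omega_R)$.

We use two standard facts about a bounded real Lipschitz function $\eta$. If it vanishes outside an open set $G$, it multiplies $\cQ(\Omega)$ into $\cQ(\Omega\cap G)$. Also, $h[\eta u]=\operatorname{Re}h(u,\eta^2u)+\|u\nabla\eta\|^2$. Thus a local solution satisfies
\begin{equation}\label{e:ims}
h[\eta u]=\|u\nabla\eta\|^2\qquad\text{if $\eta=0$ on }\{\rho\ge R\}.
\end{equation}

\begin{lem}\label{l:step}
Let $\delta\le r\le R$. The space of local solutions has a subspace of codimension at most $Cn_*$ on which $\|u\|^2_{\Omega_{r-\delta}}\le\frac14\|u\|^2_{\Omega_r}$.
\end{lem}

\begin{proof}
Consider the integers $k\ge0$ with $s_k:=2^k\delta\le r$. Let $\eta_k$ be a function of $r-\rho$ which equals $1$ on $[s_k,2s_k]$, vanishes outside $(s_k/2,4s_k)$, and has Lipschitz constant $2/s_k$. The open sets
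\[
G_k=\{x\in\Omega\mid s_k/2<r-\rho(x)<4s_k\}\subset\Omega_r
\]
satisfy $|G_k|\le4\sigma s_k$, and each point lies in at most three of them.

For each $k$ require $\eta_ku$ to be orthogonal to the eigenfunctions of $H^{G_k}$ with eigenvalue at most $\lambda+48s_k^{-2}$. By Lemma~\ref{l:weyl} and \eqref{e:balance}, the number of conditions is at most
\[
C\sum_k(\tau+s_k^{-2})^{d/2}\sigma s_k\le C\sigma\big(\tau^{d/2}R+\delta^{1-d}\big)\le Cn_* .
\]
Here we used $d\ge2$. Under these conditions \eqref{e:ims} gives
\[
48s_k^{-2}\|\eta_ku\|^2\le h[\eta_ku]\le4s_k^{-2}\|u\|_{G_k}^2 .
\]
The sets $\{\eta_k=1\}$ cover $\Omega_{r-\delta}$. Hence $\|u\|^2_{\Omega_{r-\delta}}\le\frac1{12}\sum_k\|u\|^2_{G_k}\le\frac14\|u\|^2_{\Omega_r}$.
\end{proof}

If the lemma is iterated directly, the codimensions add up. Passing to determinants avoids this loss.

\begin{proof}[Proof of Theorem~\ref{t:ssf}]
\emph{Step 1: reduction to local solutions.}
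Write $\cQ(\Omega_R)=\cQ_-\oplus\cQ_+$ according to the spectrum of $H^{\Omega_R}$ in $(-\infty,\lambda]$ and in $(\lambda,\infty)$. By Lemma~\ref{l:weyl}, $\dim\cQ_-\le Cn_*$. Since the spectrum is discrete, $h$ is coercive on $\cQ_+$.

Take $f$ in the range of $\chi_{(-\infty,\lambda]}(H^\Omega)$ with $h(f,\cdot)=0$ on $\cQ_-$. Let $g\in\cQ_+$ be the unique element with $h(g,\cdot)=h(f,\cdot)$ on $\cQ_+$. Then $u=f-g$ is a local solution, and $h[u]=h[f]-h[g]\le0$. If $u=0$, then $h[g]=h[f]\le0$, so $f=g=0$. We obtain a space $X$ of local solutions with
\[
h\le0\text{ on }X,\qquad N(\lambda,\Omega)-Cn_*\le\dim X<\infty .
\]

\emph{Step 2: most local solutions are very small near $\Gamma$.}
Let $J=\lceil2t\rceil+1$. Then $J\le4t$, so $R-J\delta\ge\ell$. Decompose $X=Y\oplus Z$ so that the Hermitian form $\|u\|^2_{\Omega_\ell}-2^{-J}\|u\|^2_{\Omega_R}$ is positive definite on $Y$ and nonpositive on $Z$. Let $n_0=Cn_*$ be the bound in Lemma~\ref{l:step}. We claim that $m:=\dim Y\le2n_0$.

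Suppose that $m>2n_0$. Fix a basis of $Y$ and let $D(r)$ be its Gram determinant in $L^2(\Omega_r)$. It is positive for $r\ge\ell$, and $D(\ell)>2^{-Jm}D(R)$ by the choice of $Y$. For $\ell+\delta\le r\le R$, the eigenvalues of $\|\cdot\|^2_{\Omega_{r-\delta}}$ relative to $\|\cdot\|^2_{\Omega_r}$ on $Y$ are at most $1$. By Lemma~\ref{l:step}, at most $n_0$ of them exceed $1/4$. Therefore
\[
D(r-\delta)\le4^{-(m-n_0)}D(r)\le2^{-m}D(r).
\]
After $J$ steps we get $D(\ell)\le D(R-J\delta)\le2^{-Jm}D(R)$, a contradiction. Consequently $\dim Z\ge N(\lambda,\Omega)-Cn_*$.

\emph{Step 3: cutting off.}
Let $\eta=(1-\rho/\ell)_+$. For $u\in Z$ put $w=(1-\eta)u\in\cQ(\Omega\setminus\Gamma)$. Since $h(u,\eta u)=0$, identity \eqref{e:ims} yields
\[
h[w]=h[u]+h[\eta u]\le\tau\|u\|^2_{\Omega_\ell}\le\tau2^{-J}\|u\|^2_{\Omega_R}.
\]
Furthermore $w=u$ outside $\Omega_\ell$, so $\|w\|^2_{\Omega_R}\ge\frac12\|u\|^2_{\Omega_R}$. Thus $u\mapsto w$ is injective and $h[w]\le\tau e^{-t}\|w\|^2_{\Omega_R}$. Let $\tilde N$ be the counting function of
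\[
\tilde H=H^{\Omega\setminus\Gamma}-\tau e^{-t}\chi_{\Omega_R}.
\]
This operator does not depend on $\lambda$. The min-max principle gives
\begin{equation}\label{e:tilde}
N(\lambda,\Omega)\le\tilde N(\lambda)+Cn_*\qquad(\lambda\le T),
\end{equation}
which implies (a).

\emph{Step 4: integration over the energy.}
Let $\zeta=\tilde N-N(\cdot,\Omega\setminus\Gamma)\ge0$ and $\tilde P=\chi_{(-\infty,T]}(\tilde H)$. The variational principle gives $\Tr(T-H^{\Omega\setminus\Gamma})_+\ge\Tr[(T-H^{\Omega\setminus\Gamma})\tilde P]$. Hence
\begin{align*}
\int_{-\infty}^T\zeta(\lambda)\,d\lambda&=\Tr(T-\tilde H)_+-\Tr(T-H^{\Omega\setminus\Gamma})_+\\
&\le\tau e^{-t}\Tr[\chi_{\Omega_R}\tilde P]\le C\tau e^{-t}n_* .
\end{align*}
In the last step Lemma~\ref{l:weyl} was applied to $\tilde H$, with $E_0+\tau$ in place of $E_0$. By \eqref{e:tilde}, $\xi\le\zeta+Cn_*$. Chebyshev's inequality now proves (b).
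\end{proof}

\begin{rem}\label{r:cell}
If $\Gamma$ is the boundary of a unit cube, \eqref{e:layer} holds with $\sigma=C(1+R)^{d-1}$ for every $\Omega$. So, with $C'$ depending only on $d$ and $\tau$,
\[
|\{\lambda\le T\mid\xi(\lambda)>C't^{d-1}\}|\le\tau e^{-t}\qquad(t\ge1).
\]
The estimates of \cite{HKNSV,GLV} give this with $t^d$ in place of $t^{d-1}$.
\end{rem}

\section{Approximation by eigenvalue counting functions}\label{s:add}

We apply Theorem~\ref{t:ssf} to a whole grid at once. As in the ergodic theorem of \cite{LMV}, we then average over the position of the grid.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Put $U=U_j$, $n_j=N(\cdot,U)/\sharp U$ and $\varepsilon=\tau e^{-p}$. We first show that
\begin{gather}
\|n_j-N_M\|_{L^p(-\infty,T)}\le\tau^{1/p}\cE,\label{e:a1}\\
N_M(\lambda)-C\tau^{d/2}\theta_M(U)\le n_j(\lambda)\le N_M(\lambda+\varepsilon)+\cE\qquad(\lambda\le T).\label{e:a2}
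\end{gather}
By Lemma~\ref{l:weyl}, $n_j$ and $N_M$ vanish below $-E_0$ and are at most $C\tau^{d/2}$ below $T+\tau$. We may therefore assume $\sharp\partial^MU\le\sharp U$.

Let $\Omega=\Omega(U)$. For $z\in C_M$ let $\Gamma_z$ be the union of the boundaries of the cubes $z+Mk+(0,M)^d$, $k\in\ZZ^d$, and let $\xi_z$ be the associated spectral shift function. The cubes which meet $\Omega$ have total volume at most $\sharp U+\sharp\partial^MU\le2\sharp U$. In each cube the set $\{s\le\rho<r\}$ has volume at most $2dM^{d-1}(r-s)$. So \eqref{e:layer} holds for every $R$ with $\sigma=4d\,\sharp U/M$.

With $\beta=C\sigma\tau^{(d-1)/2}$, Theorem~\ref{t:ssf}(b) gives $|\{\lambda\le T\mid\xi_z>\beta t^\gamma\}|\le\tau e^{1-t}$ for $t\ge1$. The same bound is trivial for $0<t<1$. Integration gives
\begin{equation}\label{e:xi}
\|\xi_z\|_{L^p(-\infty,T)}\le\beta\Big(e\tau\int_0^\infty t^{\gamma p}e^{-t}dt\Big)^{1/p}\le C\beta\tau^{1/p}p^\gamma .
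\end{equation}

The set $\Omega\setminus\Gamma_z$ is the disjoint union of complete cubes and an open remainder of volume at most $\sharp\partial^MU$. Each translate of $C_M$ inside $U$ gives a complete cube for exactly one $z$. By Lemma~\ref{l:weyl},
\[
\Big|\frac1{M^d\,\sharp U}\sum_{z\in C_M}N(\lambda,\Omega\setminus\Gamma_z)-N_M(\lambda)\Big|\le C\tau^{d/2}\theta_M(U)\qquad(\lambda\le T+\tau).
\]
Together with \eqref{e:xi} this proves \eqref{e:a1}. Together with $\xi_z\ge0$ and Theorem~\ref{t:ssf}(a) for $t=p$, it proves \eqref{e:a2}.

For fixed $M$ we have $\theta_M(U_j)\to0$. As $M$ is arbitrary, \eqref{e:a1} shows that $(n_j)$ is a Cauchy sequence in every $L^p(-\infty,T)$. Its limit has a nondecreasing right continuous representative $N$. By monotonicity, $n_j\to N$ at the continuity points of $N$.

Letting $j\to\infty$ in \eqref{e:a1} gives \eqref{e:NM}, and then \eqref{e:Lp} follows. In particular $N$ is the limit of the $N_M$, so it is determined by $\cA$ and the frequencies. Letting $j\to\infty$ in \eqref{e:a2} and using right continuity gives
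\[
N_M(\lambda)\le N(\lambda)\le N_M(\lambda+\varepsilon)+C\tau^{(d-1)/2}p^\gamma/M\qquad(\lambda<T).
\]
Since $T$ is arbitrary, $N_M\le N$ everywhere. Inserting these inequalities into \eqref{e:a2} yields \eqref{e:pointwise}.
\end{proof}

The criterion for uniform convergence comes from the following observation.

\begin{lem}\label{l:kappa}
Let $U\subset\ZZ^d$ be finite and $U^-=U\setminus\partial^1U$. Then
\[
N(\lambda,U^-)-N(\lambda-,U)\le\kappa(\lambda,U)\le N(\lambda,U)-N(\lambda-,U).
\]
\end{lem}

\begin{proof}
By locality, a function with compact support in $\Omega(U)$ lies in $\ker(H-\lambda)$ if and only if it lies in $\ker(H^{\Omega(U)}-\lambda)$. This gives the second inequality.

Let $f$ belong to the range of $\chi_{(-\infty,\lambda]}(H^{\Omega(U^-)})$ and to the kernel of $\chi_{(-\infty,\lambda)}(H^{\Omega(U)})$. Such $f$ form a space of dimension at least $N(\lambda,U^-)-N(\lambda-,U)$. The first condition gives $q[f]\le\lambda\|f\|^2$, and then the second forces $H^{\Omega(U)}f=\lambda f$. Since $f$ has compact support in $\Omega(U)$, the first inequality follows.
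\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:crit}]
If $(U_j)$ is admissible, so is $(U_j^-)$, after omitting finitely many terms. Thus (i) implies (ii) by Lemma~\ref{l:kappa}.

Conversely, convergence at continuity points gives $\limsup n_j(\lambda)\le N(\lambda)$ and $\liminf n_j(\lambda-)\ge N(\lambda-)$. By (ii) and Lemma~\ref{l:kappa},
\[
\liminf\,\big(n_j(\lambda)-n_j(\lambda-)\big)\ge N(\lambda)-N(\lambda-).
\]
Hence $n_j(\lambda)\to N(\lambda)$ and $n_j(\lambda-)\to N(\lambda-)$ for all $\lambda\in I$. For monotone functions this implies locally uniform convergence, as in the Glivenko--Cantelli theorem.
\end{proof}

\section{Optimality of the error estimate}\label{s:opt}

We attach a long thin tube to a potential well. Cutting off the end of the tube raises the ground state energy by a small but controlled amount.

\begin{proof}[Proof of Theorem~\ref{t:opt}]
\emph{The domain.} Put
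\[
K=\max\{4,\lceil p^{1/d}\rceil\},\qquad r=\frac1{10K},\qquad \omega=(1,K^{-1},\dots,K^{1-d}).
\]
Consider the curve formed by the segments $\{t\omega\mid0\le t\le K^{d-1}/4\}$ and $\{-se_d\mid0\le s\le1/4\}$. Let $O$ be the union of its open $r$-neighbourhood and the ball $B(-e_d/4,1/8)$.

The sets $\overline O+m$, $m\in\ZZ^d$, are disjoint. Indeed, suppose that $\overline O$ meets $\overline O+m$. Then $m_d=0$, because the last coordinate varies by less than $1$ on $\overline O$. The ball and the tube around the second segment lie in $\{|x_i|\le1/8,\ i<d\}$, and the ball lies strictly below the tube around the first segment. So either $m=0$, or one of the two intersecting parts is the first tube and the other is one of the two tubes. In the latter case $|m-t\omega|\le4r$ for some real $t$; when the second segment is involved, note that the last coordinate forces $s\le2r$. It follows that $|m_i-Km_{i+1}|\le4r(K+1)<1$ for $i<d$. Hence $m=0$.

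Let $B_0=B(-e_d/4,1/16)$ and $B_1=B(K^{d-1}\omega/4,r/4)$. We translate $O,B_0,B_1$ by $(\frac12,\dots,\frac12)$ and keep their names. Then $B_0\subset W_0$.

\emph{The energy shift.} Let $E_0-1$ be the lowest Dirichlet eigenvalue of $-\Delta$ on $B_0$. On $\mathcal H=\{f\in H^1(\RR^d)\mid f=0\text{ a.e.\ outside }O\}$ consider the forms
\[
q_0[f]=\|\nabla f\|^2-E_0\|f\|_{B_0}^2,\qquad q_1[f]=q_0[f]+\|f\|^2_{B_1}.
\]
Their lowest eigenvalues satisfy $-E_0\le\mu_0\le\mu_1\le-1$. Let $\varphi_0,\varphi_1\ge0$ be normalised ground states. Then $E_0\|\varphi_i\|_{B_0}^2\ge1$. In $O$ both functions solve Schr\"odinger equations with potentials bounded by $C$. Harnack's inequality gives $\varphi_i\ge c$ on $B_0$. A Harnack chain of at most $CK^d$ balls of radius $r/4$ along the curve then gives $\varphi_i\ge e^{-CK^d}$ on $B_1$. Since $K^d\le Cp$,
\[
\mu_1-\mu_0\ge(\mu_1-\mu_0)\langle\varphi_0,\varphi_1\rangle=\int_{B_1}\varphi_0\varphi_1\ge e^{-Cp}.
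\]

\emph{Counting.} For $g\in\NN$ let $V_g$ equal $-E_0$ on $B_0+\ZZ^d$, $g$ outside $O+\ZZ^d$, and $0$ elsewhere. Denote its IDS and its counting functions by $N^g$. Fix $\lambda\in[\mu_0,\mu_1)$ and let $k\ge1$ be the number of eigenvalues of $q_0$ not exceeding $\lambda$. Using translates of the corresponding eigenfunctions as test functions in large cubes, we get $N^g(\lambda)\ge k$.

By monotone convergence of forms, $N^g(\lambda,C_M)$ tends, as $g\to\infty$, to the counting function of a direct sum over $m\in\ZZ^d$. The $m$-th summand is the translate of $q_0$ by $m$, restricted to functions in $H^1_0((0,M)^d)$. It contributes at most $k$. It contributes nothing if $m\notin C_M$, because it is then nonnegative. It also contributes nothing if $m_1\ge M-K^{d-1}/4$, because $B_1+m$ then misses the cube and the summand is bounded below by $\mu_1$. Hence
\[
\liminf_{g\to\infty}\big(N^g(\lambda)-M^{-d}N^g(\lambda,C_M)\big)\ge\min\Big\{1,\frac{K^{d-1}}{8M}\Big\}.
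\]
We have $K^{d-1}\ge p^\gamma$ and $(\mu_1-\mu_0)^{1/p}\ge c$. By Fatou's lemma, $V=V_g$ has the required property for large $g$.
\end{proof}

\section{A periodic operator without uniform approximation}\label{s:counter}

Let $d\ge5$ and $n=d-1$. We use the coordinates
\[
x=(\varrho\cos\phi,\varrho\sin\phi,y),\qquad X=(\varrho,y)\in(0,\infty)\times\RR^{d-2}\subset\RR^n .
\]
The next theorem confines a zero mode to a prescribed rotationally symmetric set.

\begin{thm}\label{t:wall}
Let $D\subset(\frac18,\frac14)\times\RR^{d-2}$ be nonempty, open, connected and of finite measure, and let $G=\{x\mid X\in D\}$. There are real potentials $A,V$ on $G$ with the following properties.

(a) $V\in L^\infty(G)$ and $A\in L^s(G)$ for $1\le s<d-2$. Both $A$ and $\dv A$ are locally bounded in $G$.

(b) There are $\psi_j\in H^2(G)$ with compact support in $G$ such that $\psi_j\to u\ne0$ and $((-i\nabla-A)^2+V)\psi_j\to0$ in $L^2(G)$.
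\end{thm}

The function $u$ will be a sum of modes with angular momenta $m_j=2^j$, each taking over from its predecessor. To let the faster decaying mode take over, we cancel its angular momentum by a vector potential on a thin network of pipes. The preceding mode does not notice the pipes, because $(m_j-m_{j+1})^2=m_j^2$.

\begin{proof}
We look for
\[
u=\varrho^{-1/2}\Psi,\qquad A=\big(a(X)+b(X,\phi)\big)\nabla\phi,\qquad V=\frac1{4\varrho^2}+v(X,\phi),
\]
with $b$ smooth in $\phi$. Then $\dv A=\varrho^{-2}\partial_\phi b$, and the equation $((-i\nabla-A)^2+V)u=0$ becomes
\begin{equation}\label{e:red}
-\Delta_X\Psi+\varrho^{-2}(-i\partial_\phi-a-b)^2\Psi+v\Psi=0 .
\end{equation}
Throughout, $j\ge j_0$, where $j_0$ is sufficiently large.

\emph{Step 1: exhaustion and pipes.}
Fix $X_0\in D$. Let $K_j$ be the component containing $X_0$ of
\[
\{X\mid\dist(X,\RR^n\setminus D)>1/j,\ |X-X_0|<j\}.
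\]
Let $D_j$ be the open $j^{-3}$-neighbourhood of $K_j$, and put $\delta_j(X)=\dist(X,D_j)$. The $D_j$ exhaust $D$. Since $\frac12j^{-2}+j^{-3}<\frac1j-\frac1{j+1}$, we have $\{\delta_j<\frac12j^{-2}\}\subset D_{j+1}$.

Choose a maximal $\frac14j^{-3}$-separated subset of $K_j$ containing $X_0$. It has at most $Cj^{4n}$ points. As $K_j$ is connected, these points are the vertices of a tree whose edges are segments of length less than $\frac12j^{-3}$. Put
\[
m_j=2^j,\qquad r_j=j^{4n+3}/m_j,
\]
and let $\Pi_j$ be the open $r_j$-neighbourhood of the tree. Then
\begin{equation}\label{e:vol}
\Pi_j\subset D_j,\qquad|\Pi_j|\le Cj^{4n}r_j^{\,n-1}.
\end{equation}
The ball $B_j=B(X_0,r_j/3)$ lies in $\Pi_j\cap D_{j_0}$.

\emph{Step 2: the modes.}
Let $\omega=\varrho^{-2}$ on $D$ and $\omega=16$ elsewhere, so that $16\le\omega\le64$. Put
\[
L_j=-\Delta+m_j^2\,\omega\,\chi_{\RR^n\setminus\Pi_j}.
\]
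Let $f_j\in H^1(\RR^n)$ solve the coercive problem $(L_j+r_j^{-2}\chi_{B_j})f_j=r_j^{-2}\chi_{B_j}$. By elliptic regularity and the maximum principle, $f_j\in C^1\cap H^2_{\rm loc}$ and $0\le f_j\le1$. Thus $L_jf_j\ge0$, with equality outside $B_j$. We claim that
\begin{align}
f_j+m_j^{-1}|\nabla f_j|&\le Ce^{-cm_j\delta_j}&&\text{on }\RR^n,\label{e:up}\\
f_j&\ge e^{-Cm_jj^{-3}}&&\text{on }\{\delta_j\le j^{-3}\}.\label{e:low}
\end{align}

On the ball with centre $X$ and radius $\delta_j(X)$ we have $\Delta f_j\ge m_j^2f_j$. Comparison with
\[
X'\mapsto\frac{\sum_{i=1}^n\cosh\big(m_j(X_i'-X_i)\big)}{\cosh\big(m_j\delta_j(X)/\sqrt n\big)}
\]
gives the bound on $f_j$ in \eqref{e:up}. Since $|\Delta f_j|\le Cm_j^2(f_j+\chi_{B_j})$, the interior gradient estimate on balls of radius $1/m_j$ gives the rest of \eqref{e:up}.

For \eqref{e:low} we use the following fact, obtained by comparison with a radial solution in an annulus. If $f\ge0$ and $(-\Delta+s^{-2})f\ge0$ on $B(X,3s)$, and $f\ge\mu$ on $B(X,s)$, then $f\ge c\mu$ on $B(X,2s)$.

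To start, compare $f_j$ on $B(X_0,r_j)\subset\Pi_j$ with the solution of the same equation with zero boundary values. After scaling this solution is independent of $j$, so $f_j\ge c$ on $B_j$. Next apply the fact with $s=r_j/3$ along the tree. Every vertex is reached in at most $Cj^{4n}/r_j=Cm_jj^{-3}$ steps. Finally apply it with $s=1/(8m_j)$, which is allowed everywhere. Each point of $\{\delta_j\le j^{-3}\}$ is within $3j^{-3}$ of a vertex, so it is reached in at most $Cm_jj^{-3}$ further steps. This proves \eqref{e:low}.

\emph{Step 3: joining the modes.}
Let $S_j=D_{j+1}\setminus D_j$. Define
\[
a=m_{j_0}\chi_{\Pi_{j_0}}\ \text{ on }D_{j_0},\qquad a=m_{j+1}\chi_{\Pi_{j+1}}\ \text{ on }S_j .
\]
On $S_j$ the function $a$ takes only the values $0$ and $2m_j$, and $S_j$ does not meet $\Pi_j$. Therefore
\begin{equation}\label{e:both}
-\Delta_X+\varrho^{-2}(m_i-a)^2=L_i\quad\text{on }S_j,\qquad i=j,\,j+1 .
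\end{equation}

Choose smooth functions $\alpha_j,\beta_j$ of $X$, with values in $[0,1]$ and with first and second derivatives bounded by $Cj^6$, such that
\begin{itemize}
\item $\alpha_j=1$ on $\{\delta_j\le\frac14j^{-2}\}$, and $\alpha_j$ is supported in $\{\delta_j<\frac12j^{-2}\}$;
\item $\beta_j=1$ on $D_j$, and $\beta_j$ is supported in $\{\delta_j<j^{-3}\}$.
\end{itemize}
Set $\beta_{j_0-1}=0$, $c_{j_0}=1$ and $c_{j+1}=c_j\exp(-m_jj^{-5/2})$. Define
\[
F_j=c_j(1-\beta_{j-1})\alpha_jf_j,\qquad\Psi=\sum_{j\ge j_0}F_je^{im_j\phi}.
\]

On $D_{j_0}$ we have $\Psi=f_{j_0}e^{im_{j_0}\phi}$. There \eqref{e:red} holds with $b=0$ and the bounded function $v=-L_{j_0}f_{j_0}/f_{j_0}$.

On $S_j$ only the terms $F_j=c_j\alpha_jf_j$ and $F_{j+1}=c_{j+1}(1-\beta_j)f_{j+1}$ are present. Where $j^{-3}\le\delta_j\le\frac14j^{-2}$, equation \eqref{e:red} holds with $b=v=0$, by \eqref{e:both}. In the other two parts of $S_j$ write
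\[
\Psi=Fe^{ik\phi}+\tilde Fe^{il\phi},\qquad g=\big(-\Delta_X+\varrho^{-2}(l-a)^2\big)\tilde F,
\]
where $Fe^{ik\phi}$ is the mode which is not being cut off. With $b=v=0$, the left side of \eqref{e:red} equals $ge^{il\phi}$. The real function $g$ consists of the terms in which a derivative falls on the cutoff.

If $\delta_j<j^{-3}$, then $F=c_jf_j$, and \eqref{e:up} and \eqref{e:low} give
\[
\frac{|\tilde F|+|g|}F\le Cj^6m_j\exp\big(m_j(Cj^{-3}-j^{-5/2})\big).
\]
If $\delta_j>\frac14j^{-2}$, then $F=c_{j+1}f_{j+1}$, and they give
\[
\frac{|\tilde F|+|g|}F\le Cj^6m_j\exp\big(m_j(Cj^{-3}+j^{-5/2}-cj^{-2})\big).
\]
For large $j_0$ we conclude that in both parts
\begin{equation}\label{e:dom}
|\tilde F|+|g|\le F/2,\qquad\text{and hence}\quad|\Psi|\ge F/2>0 .
\end{equation}

\emph{Step 4: removing the error with real coefficients.}
In these two parts, \eqref{e:red} reads $\mathcal R+v\Psi=0$, where
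\[
\mathcal R=ge^{il\phi}+\varrho^{-2}\big(-2b(-i\partial_\phi-a)\Psi+i(\partial_\phi b)\Psi+b^2\Psi\big).
\]
For real $b$ one computes
\[
\operatorname{Im}(\overline\Psi\mathcal R)=Fg\sin((l-k)\phi)+\varrho^{-2}\partial_\phi\big(b|\Psi|^2\big).
\]
This vanishes if we choose
\[
b=\frac{\varrho^2Fg\cos((l-k)\phi)}{(l-k)|\Psi|^2}.
\]
Then $v=-\mathcal R/\Psi$ is real and \eqref{e:red} holds. We have $|l-k|=m_j$ and $|\partial_\phi\Psi|+|a\Psi|\le Cm_jF$. So \eqref{e:dom} gives
\[
|b|\le C/m_j,\qquad|\partial_\phi b|\le C,\qquad|v|\le C .
\]

\emph{Step 5: conclusion.}
We have found $u\in H^2_{\rm loc}(G)$ which solves the equation almost everywhere. The functions $V$, $b$ and $\dv A$ are bounded, and $a$ is locally bounded. By \eqref{e:vol},
\[
\int_D|a|^s\le\sum_jm_j^s|\Pi_j|\le C\sum_jj^C2^{j(s-(d-2))}<\infty\qquad(s<d-2).
\]
This proves (a).

The function $u$ is bounded and nonzero, and $|G|<\infty$. Hence $\psi_j=\alpha_ju$ converges to $u$ in $L^2$. Since $A\cdot\nabla\alpha_j=0$,
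\[
\big((-i\nabla-A)^2+V\big)\psi_j=-2\nabla\alpha_j\cdot\nabla u-u\Delta\alpha_j .
\]
The right side vanishes unless $X\in S_j$, and it is bounded by $Cj^{12}m_jc_j$, which tends to $0$. This proves (b).
\end{proof}

It remains to choose an unbounded $G$ whose lattice translates are disjoint.

\begin{proof}[Proof of Theorem~\ref{t:counter}]
Let $D$ be the set of $(\varrho,y)$ with
\[
y_1>0,\qquad 1<\frac1{8\varrho-1}-y_1<2,\qquad 0<y_2,\dots,y_{d-2}<1 .
\]
It is open, connected and unbounded, and $\frac18<\varrho<\frac14$ on it. Its translates by integer vectors in $y$ are disjoint. Since $\varrho<\frac14$, all the sets $G+m$, $m\in\ZZ^d$, are disjoint. In particular $G$ and $D$ have finite measure.

Extend the potentials of Theorem~\ref{t:wall} periodically, and set $A=0$ and $V=1$ outside $G+\ZZ^d$. Then $V$ is bounded and $\int_{W_0}|A|^s=\int_G|A|^s<\infty$ for $s<d-2$. The $\psi_j$ lie in the domain of $H$. Since $H$ is closed, $Hu=0$.

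\emph{The IDS jumps.} Given $\varepsilon>0$, choose $j$ with $\|H\psi_j\|<\varepsilon\|\psi_j\|$. There are $L^d-O(L^{d-1})$ lattice translates of $\psi_j$ supported in $(0,L)^d$, and their supports are disjoint. So $H^{(0,L)^d}$ has at least that many eigenvalues in $(-\varepsilon,\varepsilon)$. If $\pm\varepsilon$ are continuity points of $N$, this gives $N(\varepsilon)-N(-\varepsilon)\ge1$. Thus $N(0)-N(0-)\ge1$.

\emph{No eigenfunction at $0$ has compact support.} Let $w\in\ker H$ have compact support. In $G+m$ we have
\[
\Delta w=2iA\cdot\nabla w+(i\dv A+|A|^2+V)w,
\]
with locally bounded coefficients. The set $G+m$ is connected and unbounded, so $w$ vanishes on a nonempty open part of it. Solutions of such equations on a connected open set vanish identically if they vanish on an open subset \cite[Theorem 17.2.6]{Hormander}. Hence $w=0$ on $G+\ZZ^d$. On the complement $V=1$, so $0=q[w]\ge\|w\|^2$ and $w=0$.

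\emph{The cubes miss the jump.} The set $C_{L+2}^-$ is a translate of $C_L$. Lemma~\ref{l:kappa} and the inequality $N_{L+2}\le N$ give
\[
N(0,C_L)\le N(0-,C_{L+2})\le(L+2)^dN(0-).
\]
For all sufficiently small $\lambda>0$ we have $N(\lambda,C_L)=N(0,C_L)$, and therefore
\[
N(\lambda)-L^{-d}N(\lambda,C_L)\ge1-\big((1+2/L)^d-1\big)N(0-).
\]
The right side tends to $1$ as $L\to\infty$.
\end{proof}

\section{Application to random operators}

The quantity $\theta_M$ involves exponentially many patterns. For independent colours it can be bypassed, and the total error is then of surface order.

\begin{thm}
Let the colours $\cC(k)$, $k\in\ZZ^d$, be independent and identically distributed. For $T>-E_0$ and $2\le p<\infty$ there is $C'$, depending only on $d$, $p$ and $\tau=T+E_0$, such that for all $L\in\NN$
\[
\Big(\mathbb E\,\big\|N-L^{-d}N(\cdot,C_L)\big\|_{L^p(-\infty,T)}^p\Big)^{1/p}\le C\tau^{\frac1p+\frac{d-1}2}\frac{p^\gamma}L+\frac{C'}{L^{d/2}} .
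\]
\end{thm}

\begin{proof}
By the ergodic theorem, the frequencies along cubes exist almost surely and equal the probabilities of the patterns. So $N$ is deterministic and $N_L=L^{-d}\,\mathbb E\,N(\cdot,C_L)$. By \eqref{e:NM} it remains to estimate the fluctuation.

Reveal the colours in $C_L$ one at a time, and write $N(\lambda,C_L)-\mathbb E\,N(\lambda,C_L)$ as a sum of $L^d$ martingale differences $Y_k(\lambda)$. If two colourings differ only at $k$, their operators agree outside $W_0+k$ once a Dirichlet condition is imposed on the boundary of this cube. By Remark~\ref{r:cell} and Lemma~\ref{l:weyl}, their counting functions differ by at most $C'$ in $L^p(-\infty,T)$. Jensen's inequality gives $\|Y_k\|_p\le C'$, where the norm is taken jointly in the energy and the randomness. Burkholder's square function inequality \cite{Burkholder}, applied for each $\lambda$, and Minkowski's inequality give
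\[
\Big\|\sum_kY_k\Big\|_p\le C'\Big\|\Big(\sum_kY_k^2\Big)^{1/2}\Big\|_p\le C'\Big(\sum_k\|Y_k\|_p^2\Big)^{1/2}\le C'L^{d/2},
\]
with $C'$ changing from place to place. Division by $L^d$ completes the proof.
\end{proof}

\end{document}
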